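\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\Baire}{\NN^{\NN}}
\newcommand{\Cantor}{2^{\NN}}
\newcommand{\KK}{\mathcal K}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Sbs}{\mathbf{Sbs}}
\newcommand{\wQbs}{\omega\mathbf{Qbs}}
\newcommand{\sample}{\mathrm{sample}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\fail}{\mathrm{fail}}
\newcommand{\return}{\mathrm{return}}
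\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\letin}[2]{\mathrm{let}\ #1=#2\ \mathrm{in}\ }
\newcommand{\dd}{\mathrm d}
\newcommand{\res}{{\upharpoonright}}

\title{A Converse to Fubini's Theorem\\ for Statistical Probabilistic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent lines of a statistical probabilistic program can be reordered, because such programs denote s-finite kernels and these satisfy the Fubini--Tonelli theorem. We prove the converse. A jointly measurable kernel between standard Borel spaces is s-finite as soon as it commutes with a single uniform random draw. We assume no finiteness, regularity or chain condition, and no extra axiom of set theory.

It follows that on standard Borel spaces the statistical powerdomain of V\'ak\'ar, Kammar and Staton is exactly the centraliser of sampling and divergence in the continuation monad, and so has no commutative enlargement there. More generally, every commutative monad with Borel weights, a uniform sampler and failure, on any category, has the s-finite kernels as its observable first-order semantics. The proof combines a Ramsey argument, a cut-and-choose game, and a parametrised Radon--Nikodym theorem for kernels not known in advance to be s-finite.
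\end{abstract}

\section{Introduction}

A statistical probabilistic program describes an unnormalised measure by drawing random numbers, with $\sample$, and weighting the current run, with $\score$. We can read it as a statistical model, and not only as a recipe for simulation, because the order of independent lines is irrelevant:
\begin{equation}\label{eq:comm}
\letin{x}{t}\letin{y}{s} r
\quad\approx\quad
\letin{y}{s}\letin{x}{t} r .
\end{equation}
This \emph{commutativity} equation is the programming form of the Fubini--Tonelli theorem. Staton~\cite{Staton} showed that first-order programs denote precisely the \emph{s-finite} kernels, the countable sums of bounded kernels, and deduced~\eqref{eq:comm}. V\'ak\'ar, Kammar and Staton~\cite{VKS} extended~\eqref{eq:comm} to SFPC, a calculus with higher-order and recursive types. Their model uses a \emph{statistical powerdomain} $T$, generated by $\sample$ and $\score$ inside the continuation monad $J$ with answers in $\W=[0,\infty]$. They point out that $J$ itself is not commutative.

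These results show that s-finiteness suffices for commutativity. They do not say whether it is forced on us, or is only what two particular primitives happen to generate. Could a third primitive, a larger submonad of $J$, or another category of spaces bring new commutative effects? We show that at first-order types none of them can.

\begin{theorem*}[\ref{thm:main}: Converse of Fubini--Tonelli]
A jointly measurable kernel between standard Borel spaces is s-finite if and only if it commutes with the uniform distribution on $[0,1]$.
\end{theorem*}

Joint measurability means that the integral depends measurably on parameters, both in the kernel and in the integrand. A kernel needs this property in order to appear in an open program. The theorem turns the definition of $T$ by generators into a description by equations.

\begin{theorem*}[\ref{thm:riesz}: Riesz representation]
For a standard Borel space $Y$, the predomain $TY$ is the subspace of $JY$ consisting of the operators that commute with sampling and with divergence.
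\end{theorem*}

The conclusion does not depend on the category in which we work.

\begin{theorem*}[\ref{thm:cat}: Categoricity]
For any commutative monad with Borel weights, a uniform sampler and failure, the Kleisli arrows between standard Borel spaces are, up to observation, exactly the s-finite kernels.
\end{theorem*}

\subsection{Operators That Fail to Commute}

Three examples show what has to be excluded.
\begin{enumerate}
\item \emph{Exits.} The constant operator $f\mapsto c$, for $c>0$, commutes with sampling but not with divergence~\cite{VKS}. It is not linear.
\item \emph{Counting.} Counting measure on $[0,1]$ is linear. Against Lebesgue measure it gives the diagonal of the square the two iterated integrals $1$ and $0$. It is not jointly measurable, because projections of Borel sets need not be Borel.
\item \emph{Baire category.} Give a Borel subset of $[0,1]$ measure $0$ if it is meagre, and $\infty$ otherwise. This measure is jointly measurable~\cite[16.1]{Kechris}, so it defines an element of $J[0,1]$. It commutes with itself by the Kuratowski--Ulam theorem. But if $N\subseteq\RR$ is a comeagre Borel null set, then against Lebesgue measure $\{(u,y)\mid y-u\in N\}$ has iterated integrals $\infty$ and $0$.
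\end{enumerate}
So linearity, measurability and self-commutation together do not give s-finiteness. The last two examples fail in the same way: there is a random set that always has positive measure, but contains each given point with probability zero. We call such a set an \emph{obstruction}. We prove that every jointly measurable kernel that is not s-finite has one.

\subsection{Summary of the Proof}

Let $k$ be a jointly measurable kernel with no obstruction. It may give every nonempty open set infinite measure, so the usual approximation arguments are unavailable. We use three steps instead.

First, every set of positive $k_x$-measure contains a compact set of positive $k_x$-measure. Otherwise the Galvin--Prikry theorem produces an obstruction.

Second, we consider a game in which one player offers finite families of sets with little overlap and the other chooses among them. A winning strategy for the first player gives an obstruction. A winning strategy for the second gives a probability measure $\nu_x$ that dominates $k_x$. The game is open for the second player, so $\nu_x$ can be made Borel in $x$.

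Third, we find a density of $k_x$ with respect to $\nu_x$ that is Borel in both arguments. The density may be infinite on a dense set, and then the values of $k_x$ on open sets do not determine it. We recover it from the values on compact sets by a reflection argument.

\paragraph{Aside on Maharam's problem.}
Maharam~\cite{Maharam} asked whether a disintegration into $\sigma$-finite measures must be uniformly $\sigma$-finite. Backs, Jackson and Mauldin~\cite{BJM} gave a counterexample under the continuum hypothesis, and showed that uniformly $\sigma$-finite kernels are jointly measurable. Our last two steps prove the converse of that implication in ZFC (Cor.~\ref{cor:maharam}). Every counterexample to Maharam's question therefore fails to be jointly measurable.

\subsection{Summary}

Our contributions are:
\begin{enumerate}
\item a characterisation of s-finite kernels by commutativity (Sec.~\ref{sec:kernels}--\ref{sec:density});
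\item an equational description of the statistical powerdomain on standard Borel spaces, and its maximality there (\S\ref{sub:riesz});
\item the uniqueness, up to observation, of first-order commutative semantics with Borel weights (\S\ref{sub:synthetic});
\item an example showing that the description fails for general quasi-Borel spaces (\S\ref{sub:beyond}).
\end{enumerate}
The results cover programs of first-order result type, such as reals, lists or trees, in arbitrary higher-order contexts. We do not settle whether the equational description holds when the result type is a function type of SFPC.

\section{Kernels and Commutativity}\label{sec:kernels}

\subsection{Preliminaries: Descriptive Set Theory}

Until Sec.~\ref{sec:semantics}, $X$, $Y$ and $Z$ are standard Borel spaces. Measures are countably additive with values in $\W=[0,\infty]$, and $0\cdot\infty=0$. For $B\subseteq Z\times Y$ we write $B_z$ and $B^y$ for its sections. For Polish $Y$, we write $\KK(Y)$ for the Polish space of compact subsets of $Y$ with the Vietoris topology. For a finite binary string $s$, the cylinder $[s]\subseteq\Cantor$ is the set of its extensions.

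We use the following results, with their numbers in Kechris's book~\cite{Kechris}.

\begin{description}
\item[Lusin--Souslin (13.7, 15.1).] Every Borel subset of a Polish space is the image of a closed subset of $\Baire$ under a continuous injection. Borel injections map Borel sets to Borel sets.

\item[Galvin--Prikry (19.11).] If $\mathcal P$ is a Borel family of infinite subsets of $\NN$, there is an infinite $M\subseteq\NN$ whose infinite subsets either all belong to $\mathcal P$ or all lie outside it.

\item[Compact uniformisation (28.8).] If $Y$ is Polish, a Borel subset of $X\times Y$ with nonempty compact sections contains the graph of a Borel function $X\to Y$.

\item[Open games (20.1, 35.32).] Let $A\subseteq X\times\Baire$ be Borel with open sections. Two players alternately play natural numbers, and the first wins if the resulting sequence lies in $A_x$. For each $x$, one player has a winning strategy. If it is always the first player, then a winning strategy can be chosen as a Borel function of $x$.

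\item[First reflection (35.10, dual form).] Let $\Phi$ be a property of subsets of a Polish space $P$. Suppose that $\{z\mid\Phi(A_z)\}$ is coanalytic for every Polish $Z$ and analytic $A\subseteq Z\times P$. Then every analytic set with property $\Phi$ is contained in a Borel set with property $\Phi$.
\end{description}

\subsection{Jointly Measurable Kernels}

A \emph{kernel} $k:X\leadsto Y$ is a family $(k_x)_{x\in X}$ of measures on $Y$ such that $x\mapsto k_x(A)$ is Borel for each Borel $A$. It is \emph{finite} if $\sup_x k_x(Y)<\infty$, and \emph{s-finite} if it is a countable sum of finite kernels.

\begin{definition}
A kernel $k:X\leadsto Y$ is \emph{jointly measurable} if $(x,z)\mapsto k_x(B_z)$ is Borel for every $Z$ and every Borel $B\subseteq Z\times Y$. Equivalently, $(x,z)\mapsto\int f(z,y)\,k_x(\dd y)$ is Borel for every Borel $f:Z\times Y\to\W$. A measure is jointly measurable if it is so as a kernel from the one-point space.
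\end{definition}

Finite kernels, and hence s-finite kernels, are jointly measurable by the monotone class theorem. A jointly measurable measure $\mu$ on $Y$ \emph{commutes with sampling} if, for all Borel $f:[0,1]\times Y\to\W$,
\begin{equation}\label{eq:fubini}
\int_0^1\!\int_Y f(u,y)\,\mu(\dd y)\,\dd u=\int_Y\int_0^1 f(u,y)\,\dd u\,\mu(\dd y).
\end{equation}

\begin{definition}
An \emph{obstruction} for a measure $\mu$ on $Y$ consists of a standard Borel probability space $(\Omega,\mathbb P)$ and a Borel set $B\subseteq\Omega\times Y$ such that
\[
\mu(B_\omega)>0\ \text{ for all }\omega\in\Omega,
\qquad
\mathbb P(B^y)=0\ \text{ for all }y\in Y.
\]
\end{definition}

\begin{theorem}[Converse of Fubini--Tonelli]\label{thm:main}
Let $k:X\leadsto Y$ be a jointly measurable kernel, with $Y$ nonempty. The following are equivalent:
\begin{enumerate}
\item $k$ is s-finite;
\item every $k_x$ commutes with sampling;
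\item no $k_x$ has an obstruction;
\item there are a probability kernel $\nu:X\leadsto Y$ and a Borel function $h:X\times Y\to\W$ such that $k_x(A)=\int_A h(x,y)\,\nu_x(\dd y)$ for all $x$ and all Borel $A$.
\end{enumerate}
\end{theorem}

Three implications are immediate. Tonelli's theorem for finite measures and monotone convergence give (1)$\Rightarrow$(2). For (2)$\Rightarrow$(3), choose a Borel map $[0,1]\to\Omega$ that carries Lebesgue measure to $\mathbb P$, and pull the obstruction back along it. Its indicator function makes the left side of~\eqref{eq:fubini} positive and the right side zero. For (4)$\Rightarrow$(1), write $h=\sum_{n\ge0}\min(1,\max(0,h-n))$. The next three sections prove (3)$\Rightarrow$(4).

\section{Compact Sets of Positive Measure}\label{sec:compact}

We begin with a single measure on Baire space.

\begin{lemma}\label{lem:ramsey}
A nonzero jointly measurable measure $\mu$ on $\Baire$ that vanishes on all compact sets has an obstruction.
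\end{lemma}

\begin{proof}
For an infinite set $S=\{s_0<s_1<\cdots\}\subseteq\NN$, define
\[
U_m(S):=\bigcup_{t\ge m}[s_{2t},s_{2t+1}),
\qquad
H(S):=\{y\in\Baire\mid y(m)\in U_m(S)\text{ for infinitely many }m\}.
\]
The relation $y\in H(S)$ is Borel. By joint measurability, so is the family
$\mathcal P:=\{S\mid\mu(H(S))>0\}$. Let $M=\{n_0<n_1<\cdots\}$ be given by the Galvin--Prikry theorem, and put $M':=M\setminus\{n_0\}$.

We have $U_m(M)\cup U_m(M')=[n_{2m},\infty)$. Hence the complement of $H(M)\cup H(M')$ is
\[
\{y\mid y(m)<n_{2m}\text{ for all but finitely many }m\}.
\]
This is a countable union of compact sets, so it is null. Since $\mu\neq0$, one of $M$ and $M'$ belongs to $\mathcal P$. By the choice of $M$, all infinite subsets of $M$ belong to $\mathcal P$.

Now choose independent random integers $\omega_t$, for $t\in\NN$, with $\omega_t$ uniform on $[2^t,2^{t+1})$. Put
\[
S(\omega):=\{n_{2\omega_t},\,n_{2\omega_t+1}\mid t\in\NN\}\subseteq M,
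\qquad
B:=\{(\omega,y)\mid y\in H(S(\omega))\}.
\]
Every $B_\omega$ has positive measure. An integer $j$ lies in at most one interval $[n_{2i},n_{2i+1})$. This interval is part of $U_m(S(\omega))$ only if $\omega_t=i$ for the unique $t$ with $2^t\le i<2^{t+1}$, and $t\ge m$. Thus $\mathbb P(j\in U_m(S(\omega)))\le2^{-m}$. Taking $j=y(m)$, the Borel--Cantelli lemma gives $\mathbb P(B^y)=0$ for every $y$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $\mu$ be a jointly measurable measure on a Polish space $Y$, with no obstruction. Every Borel set of positive measure contains a compact set of positive measure.
\end{proposition}

\begin{proof}
Suppose that $\mu(A)>0$ and all compact subsets of $A$ are null. Take a closed $F\subseteq\Baire$ and a continuous bijection $e:F\to A$. Define $\mu'(D):=\mu(e[D\cap F])$. This is a nonzero measure on $\Baire$ that vanishes on compact sets. It is jointly measurable because $\mathrm{id}\times e$ maps Borel sets to Borel sets. Lemma~\ref{lem:ramsey} gives an obstruction $B$ for $\mu'$. The image of $B\cap(\Omega\times F)$ under $\mathrm{id}\times e$ is an obstruction for $\mu$, a contradiction.
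\end{proof}

\section{A Dominating Probability Kernel}\label{sec:dominate}

In this section and in \S\ref{sub:envelope}--\ref{sub:rn}, $Y$ is a nonempty $G_\delta$ subset of $\Cantor$. We call a family of measures $(k_x)_{x\in X}$ on $Y$ \emph{Borel on compact sets} if $(x,K)\mapsto k_x(K)$ is Borel on $X\times\KK(Y)$. A jointly measurable kernel has this property, because $\{(K,y)\mid y\in K\}$ is closed.

\subsection{Thin Lists}

A nonempty list $(C_1,\dots,C_l)$ of clopen subsets of $\Cantor$, with repetitions allowed, is \emph{$\varepsilon$-thin} if every point lies in $C_i$ for at most $\varepsilon l$ indices $i$. The next lemma is a form of Kelley's theorem on intersection numbers~\cite{Kelley}.

\begin{lemma}\label{lem:kelley}
Let $\mathcal C$ be a family of clopen subsets of $\Cantor$ from which no $\varepsilon$-thin list can be formed. There is a probability measure $\rho$ on $\Cantor$ with $\rho(C)\ge\varepsilon$ for all $C\in\mathcal C$.
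\end{lemma}

\begin{proof}
Let $C_1,\dots,C_r\in\mathcal C$. By hypothesis, $\max_y\sum_i w_i1_{C_i}(y)\ge\varepsilon$ for every rational probability vector $w$. By continuity this holds for every probability vector. Only finitely many vectors $(1_{C_i}(y))_i$ occur, so von Neumann's minimax theorem gives a finitely supported $\rho$ with $\rho(C_i)\ge\varepsilon$ for all $i$. The space of probability measures on $\Cantor$ is compact, and each condition $\rho(C)\ge\varepsilon$ is closed. So all the conditions can be met at once.
\end{proof}

\subsection{A Cut-and-Choose Game}

\begin{proposition}\label{prop:dominate}
Suppose that $(k_x)$ is Borel on compact sets and no $k_x$ has an obstruction. There is a probability kernel $\nu:X\leadsto Y$ such that $k_x(K)>0$ implies $\nu_x(K)>0$, for all $x\in X$ and $K\in\KK(Y)$.
\end{proposition}

\begin{proof}
Give $X$ a compatible Polish topology. The set $\{(x,K)\mid k_x(K)>0\}$ is Borel, and we may assume it nonempty. It is then the image of a continuous map
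\[
\Baire\to X\times\KK(Y),\qquad z\mapsto(\xi(z),K(z)).
\]

For $x\in X$, the game $G_x$ is played between Proposer and Chooser. In round $t=0,1,2,\dots$:
\begin{itemize}
\item Proposer plays a number $z(t)$ and a $2^{-t}$-thin list of clopen sets;
\item Chooser selects a position in the list. We call the selected set $D_t$.
\end{itemize}
Proposer wins if $\xi(z)=x$ and $K(z)\subseteq D_t$ for all $t$. There are countably many moves, so we can code them by natural numbers. Proposer's winning condition is closed, jointly in $x$ and the play. After giving Chooser a dummy first move, we can apply the theorem on open games.

\emph{Proposer has no winning strategy.} Suppose that she has one in $G_x$. Let Chooser select a uniformly random position in each round. The sequences $\omega$ of his selections form a compact probability space, and the sequence $z(\omega)$ that she plays is continuous in $\omega$. Put
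\[
B:=\{(\omega,y)\mid y\in K(z(\omega))\}.
\]
This set is closed. Since $\xi(z(\omega))=x$, every $B_\omega$ has positive $k_x$-measure. By thinness, $\mathbb P(y\in D_t)\le2^{-t}$ for all $y$ and $t$. Since $B_\omega\subseteq D_t$ for all $t$, we get $\mathbb P(B^y)=0$. So $B$ is an obstruction for $k_x$, a contradiction.

Chooser therefore has winning strategies $\sigma_x$ that depend on $x$ in a Borel way.

\emph{The measures.} Let $p$ be a sequence of $t$ complete rounds and let $n\in\NN$. Define $\mathcal C(x,p,n)$ to be the family of clopen sets that $\sigma_x$ never selects when, after $p$, Proposer plays $n$ together with some $2^{-t}$-thin list. The strategy selects an entry from every such list. Hence no $2^{-t}$-thin list can be formed from $\mathcal C(x,p,n)$.

By Lemma~\ref{lem:kelley}, there is a probability measure $\rho$ on $\Cantor$ with
\begin{equation}\label{eq:charge}
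\rho(C)\ge2^{-t}\qquad\text{for all }C\in\mathcal C(x,p,n).
\end{equation}
For fixed $p$ and $n$, the pairs $(x,\rho)$ satisfying~\eqref{eq:charge} form a Borel set with nonempty compact sections. Choose a Borel solution $x\mapsto\rho_{x,p,n}$. Let $\rho_x$ be a convex combination of these countably many measures, with fixed positive coefficients. Let $\nu_x$ be the image of $\rho_x$ under a fixed Borel map $\Cantor\to Y$ that is the identity on $Y$.

\emph{Domination.} Suppose $k_x(K)>0$, and choose $z$ with $\xi(z)=x$ and $K(z)=K$. Call a finite sequence of complete rounds \emph{faithful} if Chooser follows $\sigma_x$, Proposer's numbers form an initial segment of $z$, and every selected set contains $K$. The empty sequence is faithful. If every faithful sequence had a faithful extension by one round, we would obtain a play in which Proposer defeats $\sigma_x$.

So some faithful $p$, of length $t$ say, has no faithful extension. This means that every clopen $C\supseteq K$ belongs to $\mathcal C(x,p,z(t))$. As $K$ is a decreasing intersection of clopen sets, \eqref{eq:charge} gives $\rho_{x,p,z(t)}(K)\ge2^{-t}$. Hence $\nu_x(K)\ge\rho_x(K)>0$.
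\end{proof}

\section{A Borel Density}\label{sec:density}

\subsection{Recovering a Set from Its Compact Subsets}\label{sub:envelope}

In the next lemma the sets $N_x$ are not assumed to depend measurably on $x$. We only assume that we can test whether a compact set is almost contained in $N_x$.

\begin{lemma}\label{lem:envelope}
Let $\nu:X\leadsto Y$ be a probability kernel, and let $N_x\subseteq Y$ be a Borel set for each $x$. Suppose that
\[
\mathcal D:=\{(x,K)\in X\times\KK(Y)\mid\nu_x(K\setminus N_x)=0\}
\]
is Borel. Then there is a Borel $E\subseteq X\times Y$ with $\nu_x(E_x\mathbin{\triangle}N_x)=0$ for every $x$.
\end{lemma}

\begin{proof}
We view each $\nu_x$ as a measure on $\Cantor$. Below, $s$ ranges over finite binary strings and $r$ over the nonnegative rationals.

\emph{Step 1: Borel upper bounds.} Put
\[
A:=\{(x,s,r)\mid\nu_x(N_x\cap[s])>r\}.
\]
By inner regularity of $\nu_x$, we have $(x,s,r)\in A$ exactly when $\nu_x(K\cap[s])>r$ for some $K$ with $(x,K)\in\mathcal D$. So $A$ is analytic. For a set $A'$ of triples, let $\Phi(A')$ be the statement
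\[
\forall(x,K)\notin\mathcal D\ \ \exists s,r\ \ \bigl(\nu_x(K\cap[s])>r\ \text{ and }\ (x,s,r)\notin A'\bigr).
\]
The existential quantifiers are countable and $A'$ occurs negatively. So $\Phi$ satisfies the hypothesis of the reflection theorem.

Moreover $\Phi(A)$ holds. An inequality between finite measures on $\Cantor$ that holds on all cylinders holds on all Borel sets. Thus if $\nu_x(K\setminus N_x)>0$, then $\nu_x(K\cap[s])>\nu_x(N_x\cap[s])$ for some $s$, and we take $r$ between these two numbers.

Choose a Borel $A'\supseteq A$ with $\Phi(A')$, and define $u_x(s):=\inf\{r\mid(x,s,r)\notin A'\}\in\W$. This function is Borel in $x$. The inclusion $A\subseteq A'$ and the property $\Phi(A')$ give, respectively:
\begin{enumerate}
\item[(a)] $\nu_x(N_x\cap[s])\le u_x(s)$ for all $s$;
\item[(b)] if $K\in\KK(Y)$ and $\nu_x(K\cap[s])\le u_x(s)$ for all $s$, then $\nu_x(K\setminus N_x)=0$.
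\end{enumerate}

\emph{Step 2: the set $E$.} If $\nu_x(\{y\})>0$, put $(x,y)$ in $E$ exactly when $(x,\{y\})\in\mathcal D$. If $\nu_x(\{y\})=0$, put $(x,y)$ in $E$ exactly when $u_x(y\res j)>0$ and $\nu_x([y\res j])>0$ for all $j$, and
\[
\liminf_{j\to\infty}\frac{u_x(y\res j)}{\nu_x([y\res j])}\ge1 .
\]
Then $E$ is Borel, and $E_x$ agrees with $N_x$ at the atoms of $\nu_x$.

Fix $x$. For $\nu_x$-almost every $y\in N_x$, all the numbers $\nu_x(N_x\cap[y\res j])$ are positive. By martingale convergence, their ratios to $\nu_x([y\res j])$ also tend to $1$ almost everywhere on $N_x$. So (a) gives $\nu_x(N_x\setminus E_x)=0$.

\emph{Step 3: the other inclusion.} Suppose that $\nu_x(E_x\setminus N_x)>0$. This set contains no atom. By Egorov's theorem there are a Borel $D\subseteq E_x\setminus N_x$ of positive measure and integers $j_1<j_2<\cdots$ such that
\begin{equation}\label{eq:egorov}
u_x(s)\ge(1-2^{-i-1})\,\nu_x([s])\qquad\text{whenever $[s]$ meets $D$ and $|s|\ge j_i$.}
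\end{equation}
Since $D$ has no atoms, for each $i\ge1$ we can choose a Borel $R_i\subseteq D$ with
\[
\nu_x(R_i\cap[s])=2^{-i-1}\,\nu_x(D\cap[s])
\]
for all $s$ of length $j_{i+1}$. The same equation then holds for all shorter $s$. The set $D':=D\setminus\bigcup_{i\ge1}R_i$ has measure at least $\nu_x(D)/2>0$. If $[s]$ meets $D$ and $j_i\le|s|<j_{i+1}$, then~\eqref{eq:egorov} gives
\[
\nu_x(D'\cap[s])\le(1-2^{-i-1})\,\nu_x(D\cap[s])\le u_x(s).
\]
There are finitely many $s$ with $|s|<j_1$ such that $[s]$ meets $D$, and $u_x(s)>0$ for each of them. Choose a compact $K\subseteq D'$ whose measure is positive and below all these values. Then $\nu_x(K\cap[s])\le u_x(s)$ for every $s$. By (b), $\nu_x(K\setminus N_x)=0$. But $K$ has positive measure and is disjoint from $N_x$, a contradiction.
\end{proof}

\subsection{A Parametrised Radon--Nikodym Theorem}\label{sub:rn}

\begin{proposition}\label{prop:rn}
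Let $(k_x)$ be Borel on compact sets, and let $\nu:X\leadsto Y$ be a probability kernel with $k_x\ll\nu_x$ for all $x$. There is a Borel $h:X\times Y\to\W$ such that, for every $x$, the function $h(x,-)$ is a density of $k_x$ with respect to $\nu_x$.
\end{proposition}

\begin{proof}
Each $k_x$ separately has a density $h_x:Y\to\W$. Indeed, among the Borel sets on which $k_x$ is $\sigma$-finite, choose one, $F$, of largest $\nu_x$-measure. On $F$ apply the ordinary Radon--Nikodym theorem. By maximality, every Borel subset of $Y\setminus F$ of positive $\nu_x$-measure has infinite $k_x$-measure. So we can take $h_x=\infty$ outside $F$.

For rational $q>0$, put $N^q_x:=\{y\mid h_x(y)\le q\}$. For $K\in\KK(Y)$,
\[
\nu_x(K\setminus N^q_x)=0
\quad\Longleftrightarrow\quad
k_x(K\cap[s])\le q\,\nu_x(K\cap[s])\ \text{ for all }s.
\]
The forward direction is clear. For the converse, the empty string shows that $k_x(K)<\infty$, so the inequality extends from cylinders to all Borel sets.

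The right-hand side is a Borel condition on $(x,K)$. By Lemma~\ref{lem:envelope} there are Borel sets $E^q$ with $\nu_x(E^q_x\mathbin{\triangle}N^q_x)=0$ for all $x$. Define $h(x,y):=\inf\{q\mid(x,y)\in E^q\}$. For every $x$, this function equals $h_x$ almost everywhere with respect to $\nu_x$.
\end{proof}

\subsection{Proof of the Converse}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (3)$\Rightarrow$(4)]
Up to Borel isomorphism, $Y$ is a closed subset of $\Cantor$. The kernel $k$ is Borel on compact sets. Take $\nu$ from Proposition~\ref{prop:dominate}. If $k_x(A)>0$, Proposition~\ref{prop:compact} gives a compact $K\subseteq A$ with $k_x(K)>0$, and so $\nu_x(A)>0$. Thus $k_x\ll\nu_x$, and Proposition~\ref{prop:rn} supplies $h$.
\end{proof}

Call $(k_x)$ \emph{uniformly $\sigma$-finite} if there are Borel sets $D_n\subseteq X\times Y$ such that, for every $x$, each section $(D_n)_x$ has finite $k_x$-measure and the union of these sections is $k_x$-conull. For a disintegration along $\pi:Y\to X$, the sets $\{y\mid(\pi(y),y)\in D_n\}$ then serve for all $x$ at once.

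\begin{corollary}\label{cor:maharam}
Let $(k_x)_{x\in X}$ be $\sigma$-finite measures on a Polish space $Y$, such that $(x,K)\mapsto k_x(K)$ is Borel on $X\times\KK(Y)$. Then $(k_x)$ is uniformly $\sigma$-finite.
\end{corollary}

\begin{proof}
Assume $Y$ is nonempty. Take a continuous bijection $e:F\to Y$ with $F\subseteq\Baire$ closed, and transport the measures to $F$. They remain Borel on compact sets, since $K\mapsto e[K]$ is continuous. The space $F$ is homeomorphic to a $G_\delta$ subset of $\Cantor$. A $\sigma$-finite measure on $F$ has no obstruction, by Tonelli's theorem, and its positive sets contain positive compact sets. So Propositions~\ref{prop:dominate} and~\ref{prop:rn} give $\nu$ and $h$ as in the preceding proof. By $\sigma$-finiteness, $h(x,-)$ is finite $\nu_x$-almost everywhere, hence $k_x$-almost everywhere. Take $D_n:=\{h\le n\}$ and transport back along $e$.
\end{proof}

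\begin{remark}
In Theorem~\ref{thm:main}, one cannot in ZFC replace joint measurability by the ordinary measurability of kernels. The counterexample of~\cite{BJM} under the continuum hypothesis is a kernel of $\sigma$-finite measures, so each of them commutes with sampling. If the kernel were s-finite, it would be uniformly $\sigma$-finite by Corollary~\ref{cor:maharam}.
\end{remark}

\section{Uniqueness of the Statistical Powerdomain}\label{sec:semantics}

\subsection{Preliminaries}

We recall the model of~\cite{VKS}, which builds on quasi-Borel spaces~\cite{HKSY}. An \emph{$\omega$qbs} is a set with an $\omega$-complete partial order and a family of \emph{random elements}, which are maps from $\RR$ into the set. The family contains the constants. It is closed under Borel reparametrisation, countable Borel case distinction, and pointwise suprema of $\omega$-chains. Morphisms preserve random elements and suprema of $\omega$-chains. They form a Cartesian closed category $\wQbs$.

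The category $\Sbs$ of standard Borel spaces embeds fully in $\wQbs$, with the discrete order, and the embedding preserves finite products. The object $\W$ has its usual order and the Borel maps as random elements. The continuation monad is $JY:=\W^{\W^Y}$.

A partial morphism $\alpha:\RR\rightharpoonup Y$ with Borel domain defines a \emph{randomisable} operator $f\mapsto\int_{\mathrm{dom}\,\alpha}f(\alpha(r))\,\dd r$. Adding a real parameter to $\alpha$ defines a randomisable random operator. The elements and random elements of $TY$ are the closures of these two classes under suprema of $\omega$-chains in $JY$. We use two facts from~\cite[Sec.~4]{VKS}.
\begin{itemize}
\item $T$ is a commutative monad with $T1\cong\W$. It is the least \emph{full} (order-reflecting) submonad of $J$ containing $\sample$ and $\score$.
\item For standard Borel $Y$, the elements of $TY$ are the s-finite measures, and its random elements are the s-finite kernels $\RR\leadsto Y$. This rests on~\cite[Thm.~15]{VO}.
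\end{itemize}

\subsection{The Centraliser of Sampling and Divergence}\label{sub:riesz}

Divergence denotes the zero operator. So an operator $\varphi$ commutes with divergence and with sampling when
\begin{equation}\label{eq:central}
\varphi(0)=0,
\qquad
\varphi\Bigl(\int_0^1 f(u,-)\,\dd u\Bigr)=\int_0^1\varphi(f(u,-))\,\dd u
\end{equation}
for all morphisms $f:[0,1]\times Y\to\W$.

\begin{definition}
For an $\omega$qbs $Y$, the \emph{centraliser} $CY\subseteq JY$ is the set of operators satisfying~\eqref{eq:central}, with the order and random elements inherited from $JY$.
\end{definition}

By monotone convergence, $CY$ is closed under suprema of $\omega$-chains, so it is an $\omega$qbs. By Tonelli's theorem it contains the randomisable operators. Hence $TY\subseteq CY$ for every $Y$. We need not assume linearity in the definition, as it follows from the equations.

\begin{lemma}\label{lem:linear}
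Let $Y$ be standard Borel, and let $\varphi$ assign an element of $\W$ to each Borel function $Y\to\W$. Suppose that for all Borel $f:[0,1]\times Y\to\W$, the map $u\mapsto\varphi(f(u,-))$ is Borel and~\eqref{eq:central} holds. Then $\varphi$ is integration against a unique measure on $Y$.
\end{lemma}

\begin{proof}
For $0<p\le1$, take $f(u,y)=1_{[0,p]}(u)\,g(y)$. This gives $\varphi(pg)=p\,\varphi(g)$, and the same equation for $1<p<\infty$ follows by rescaling $g$. Given $g_0,g_1,\dots$, partition $[0,1]$ into intervals $I_n$ of length $2^{-n-1}$, up to a null set, and take $f(u,-)=2^{n+1}g_n$ for $u\in I_n$. This gives $\varphi(\sum_n g_n)=\sum_n\varphi(g_n)$. So $A\mapsto\varphi(1_A)$ is a measure. It represents $\varphi$, because every Borel function $Y\to\W$ is a countable sum of finite multiples of indicator functions.
\end{proof}

\begin{theorem}[Riesz representation]\label{thm:riesz}
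For every standard Borel space $Y$, we have $TY=CY$ as $\omega$qbses. Consequently, for an arbitrary $\omega$qbs $\Gamma$, a morphism $\Gamma\to JY$ factors through $TY$ if and only if all its values satisfy~\eqref{eq:central}.
\end{theorem}

\begin{proof}
If $Y$ is empty, both spaces consist of the zero operator. Otherwise, let $x\mapsto\varphi_x$ be a random element of $CY$. For Borel $f:Z\times Y\to\W$, Cartesian closure makes $(x,z)\mapsto\varphi_x(f(z,-))$ a morphism $\RR\times Z\to\W$, that is, a Borel function. By Lemma~\ref{lem:linear}, $(\varphi_x)$ is a jointly measurable kernel whose measures commute with sampling. By Theorem~\ref{thm:main} it is s-finite, and so it is a random element of $TY$. Constant random elements show that the underlying sets agree. Both orders are inherited from $JY$.
\end{proof}

\begin{corollary}[Maximality]\label{cor:max}
Let $M$ be a commutative full submonad of $J$ containing $\sample$ and $\score$. Then $MY=TY$ for every standard Borel $Y$.
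\end{corollary}

\begin{proof}
The elements of $MY$ commute with $\sample$ and with $\score\,0$, and so they satisfy~\eqref{eq:central}. With the minimality of $T$, this gives inclusions $TY\to MY\to CY=TY$.
\end{proof}

For example, extend SFPC by constants of any types, and interpret the extension using such a monad $M$. Every term $x:\RR^n\vdash t:\RR$ then denotes an s-finite kernel. Take $\nu$ and $h$ as in Theorem~\ref{thm:main}(4), and write $\nu_x$ as the image of the uniform distribution under a Borel map $g(x,-)$~\cite[Lemma~3.22]{Kallenberg}. Put $w(x,y,v):=h(x,y)$ if this is finite, and $w(x,y,v):=1/v$ otherwise (with any value at $v=0$). Then $t$ has the same denotation as the loop-free SFPC program
\[
\letin{y}{g(x,\sample)}\score(w(x,y,\sample));\ y .
\]
So no such extension defines a new first-order program.

\begin{remark}
Without the equation for divergence, the only new operators come from exits. Suppose that a random element $(\varphi_x)$ of $JY$ commutes with sampling, and put $c(x):=\varphi_x(0)$. Let $k_x:=\varphi_x-c(x)$ when $c(x)<\infty$, and $k_x:=0$ otherwise. Monotonicity gives $\varphi_x=c(x)+k_x$ in both cases. Lemma~\ref{lem:linear} and Theorem~\ref{thm:main} show that $k$ is an s-finite kernel.
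\end{remark}

\subsection{Synthetic Measure Theory}\label{sub:synthetic}

Kock~\cite{Kock} develops measure theory from a commutative monad, and \'Scibior et al.~\cite{Scibior} use this approach to verify inference algorithms. We now show that once the weights and the sampler are the usual ones, commutativity determines the first-order part of the theory.

Let $M$ be a strong monad on a category $\mathcal E$ with finite products. Fix a functor $\Sbs\to\mathcal E$ that preserves finite products, and omit it from the notation. Suppose that we are given bijections
\[
\mathcal E(X,M1)\cong\{\text{Borel functions }X\to\W\},
\]
natural in $X\in\Sbs$, under which $\return:1\to M1$ corresponds to $1$. We call these \emph{Borel weights}, and use them to identify the two sides. A Kleisli arrow $a:X\to MY$ between standard Borel spaces \emph{represents} a kernel $k:X\leadsto Y$ if
\begin{equation}\label{eq:represents}
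a(x)\bind f(z,-)\;=\;\int_Y f(z,y)\,k_x(\dd y)
\end{equation}
as weights on $X\times Z$, for every standard Borel $Z$ and every Borel $f:Z\times Y\to\W$. We say that two Kleisli arrows are \emph{equal up to observation} if the left-hand sides of~\eqref{eq:represents} always agree.

\begin{definition}
A \emph{Borel model} is a commutative monad $M$ with Borel weights, together with arrows $\sample:1\to M[0,1]$ and $\fail:1\to M\emptyset$ that represent the uniform distribution and the zero measure.
\end{definition}

The monad $T$ on $\wQbs$ is a Borel model, as is the distribution monad of~\cite{Scibior} on quasi-Borel spaces. The definition requires no order, no function spaces and no additive structure.

\begin{theorem}[Categoricity]\label{thm:cat}
In a Borel model, every Kleisli arrow between standard Borel spaces represents a unique kernel, and this kernel is s-finite. Every s-finite kernel is represented. The correspondence preserves identities, composition and monoidal products. Hence, up to observation, the Kleisli category on standard Borel spaces is isomorphic to the monoidal category of s-finite kernels.
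\end{theorem}

\begin{proof}
Let $a:X\to MY$. For a point $x$ and a Borel $g:Y\to\W$, let $\varphi_x(g)$ be the weight $a(x)\bind g$. By naturality, the left-hand side of~\eqref{eq:represents} is a Borel function whose value at $(x,z)$ is $\varphi_x(f(z,-))$. For Borel $f:[0,1]\times Y\to\W$, commutativity gives
\[
a(x)\bind\lambda y.\,\bigl(\sample\bind\lambda u.\,f(u,y)\bigr)
=
\sample\bind\lambda u.\,\bigl(a(x)\bind\lambda y.\,f(u,y)\bigr).
\]
Since $\sample$ represents the uniform distribution, this is the second equation of~\eqref{eq:central} for $\varphi_x$. Commuting $a(x)$ with $\fail$ in the same way gives the first. By Lemma~\ref{lem:linear}, $a$ represents a unique kernel, which is jointly measurable and commutes with sampling. It is s-finite by Theorem~\ref{thm:main}, or trivially if $Y$ is empty.

The left unit law shows that $\return\circ g$ represents $x\mapsto\delta_{g(x)}$ for Borel $g$. Suppose that $a$ and $b$ represent $k$ and $l$. Associativity and two uses of~\eqref{eq:represents} give
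\[
(a(x)\bind b)\bind f(z,-)=\int\!\!\int f(z,y')\,l_y(\dd y')\,k_x(\dd y),
\]
so composition is preserved. The same calculation, with the argument of $b$ treated as an extra parameter, shows that products are preserved.

It remains to represent a given s-finite kernel. A weight $w:X\to M1$ represents a kernel into the one-point space. Taking $f=1$ in~\eqref{eq:represents}, the right unit law shows that this kernel has mass $w(x)$. So sequencing with a weight multiplies by it. Now let $k:X\leadsto Y$ be s-finite. If $Y$ is empty, use $\fail$. Otherwise take $\nu$ and $h$ as in Theorem~\ref{thm:main}(4), and a Borel $g$ such that $g(x,-)$ carries the uniform distribution to $\nu_x$. Then $k$ is represented by
\[
x\mapsto\sample\bind\lambda u.\ h(x,g(x,u))\bind\lambda\_.\ \return(g(x,u)).\qedhere
\]
\end{proof}

\subsection{Beyond Standard Borel Spaces}\label{sub:beyond}

Theorem~\ref{thm:riesz} does not extend to all objects of $\wQbs$. Let $\LO$ be the Polish space of linear orders on $\NN$. We use a consequence of Vaught's description of invariant Borel sets by infinitary sentences~\cite{Vaught} and Karp's analysis of ordinals~\cite{Karp}. For each $\xi<\omega_1$ there is $\eta<\omega_1$ such that the ordinals $\omega^\gamma$, for $\eta\le\gamma<\omega_1$, all belong to the same isomorphism-invariant $\boldsymbol\Pi^0_\xi$ subsets of $\LO$.

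\begin{proposition}\label{prop:beyond}
There is a discretely ordered quasi-Borel space $Q$ with $TQ\ne CQ$.
\end{proposition}

\begin{proof}
Let $Q$ be the set of isomorphism classes in $\LO$, with the images of Borel maps $\RR\to\LO$ as random elements. A morphism $f:\RR\times Q\to\W$ is a Borel function on $\RR\times\LO$ that is invariant in its second argument. The sets $\{L\mid f(r,L)>q\}$, for $r\in\RR$ and $q\in\QQ$, have bounded Borel rank. So there is a single $\eta$ beyond which $f(r,\omega^\gamma)$ is independent of $\gamma$, for all $r$.

For $g:Q\to\W$, let $\varphi(g)$ be the eventual value of $g(\omega^\gamma)$. On any countable collection of parametrised families $f$, the operator $\varphi$ is evaluation at one fixed point. Hence it preserves random elements and suprema of $\omega$-chains, and it satisfies~\eqref{eq:central}. Thus $\varphi\in CQ$.

Let $A_\beta$ be the invariant Borel set of orders that have an initial segment of type $\beta$. Then $\varphi(1_{A_\beta})=1$ for every $\beta<\omega_1$. We claim that every element of $TQ$ vanishes on $1_{A_\beta}$ for all large $\beta$. This property is preserved by suprema of $\omega$-chains, so it suffices to consider a randomisable operator, given by a partial Borel map $\alpha:\RR\rightharpoonup\LO$.

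The pairs $(r,n)$ for which the predecessors of $n$ in $\alpha(r)$ are well-ordered form a coanalytic set. This set is measurable for the product of Lebesgue measure and counting measure on $\NN$, so it has a Borel subset from which it differs by a null set. By the boundedness theorem~\cite[31.2]{Kechris}, the order types arising from that Borel subset are below some $\beta<\omega_1$. Therefore $\alpha(r)\notin A_{\beta+1}$ for almost all $r$. This proves the claim, and so $\varphi\notin TQ$.
\end{proof}

\begin{example}\label{ex:nonccc}
Joint measurability alone does not imply the countable chain condition. For Borel $A\subseteq\LO$, let $g_A(L)$ be $\infty$ if a nonmeagre set of permutations of $\NN$ moves $L$ into $A$, and $0$ otherwise. This function is invariant, and it is Borel jointly with any parameter in $A$~\cite[16.1]{Kechris}. With $\varphi$ as above, $\mu(A):=\varphi(g_A)$ is therefore a jointly measurable measure. For $\beta<\omega_1$, consider the orders in which the predecessors of $0$ have type $\beta$. These form uncountably many disjoint Borel sets of positive $\mu$-measure.
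\end{example}

\section{Related Work and Concluding Remarks}

Staton~\cite{Staton} characterised s-finite kernels by definability. V\'ak\'ar and Ong~\cite{VO} developed their measure theory, including Radon--Nikodym theorems that take s-finiteness as a hypothesis. In Proposition~\ref{prop:rn} it is a conclusion. Roselli and Willem~\cite{RW} recently showed that Tonelli's theorem holds for a pair of measures exactly when it holds for indicator functions. They note that s-finite pairs qualify, but they do not classify the measures that do.

The closest earlier result is due to Farah and Zapletal~\cite{FZ}. They consider $\sigma$-ideals that satisfy the countable chain condition and are analytic on $G_\delta$ sets. Such an ideal either violates Fubini's theorem against Lebesgue measure, or gives the measure algebra below some positive set. They also show that measure and category give the only commuting pairs of such ideals. Their proof uses Shelah's theorem on unbounded reals~\cite{Shelah} and Christensen's theorem on submeasures~\cite{Christensen}. For a single measure with the countable chain condition, Theorem~\ref{thm:main} can be derived from their work, and our separate treatment of compact sets mirrors their division into a bounding and an unbounded case.

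We go beyond their result in two respects, under a stronger definability hypothesis that holds in every Borel model. We need no chain condition, which is not automatic by Example~\ref{ex:nonccc}. We also obtain the representation uniformly in a parameter, which is what the semantics of open programs requires. Building a dominating measure from a family of compact sets goes back to Mokobodzki~\cite{Mokobodzki}, and cut-and-choose games are a standard tool in the study of $\sigma$-ideals~\cite{Zapletal}.

In classical domain theory, the Jung--Tix problem that motivated~\cite{VKS} has recently been solved~\cite{CKL,XSZ}, and commutativity of the full valuations monad on dcpos has been refuted~\cite{JP}. Jia, Mislove and Zamdzhiev~\cite{JMZ} obtain a commutative monad by restricting to the valuations that commute with all others. Our centraliser is a similar construction, and Theorem~\ref{thm:riesz} computes it on standard Borel spaces.

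To conclude, we showed that on standard Borel spaces:
\begin{itemize}
\item commuting with one uniform draw characterises s-finiteness among jointly measurable kernels (Thm.~\ref{thm:main});
\item the least full submonad of $J$ containing sampling and conditioning is also the greatest commutative one (Cor.~\ref{cor:max});
\item all Borel models have the same observable semantics (Thm.~\ref{thm:cat}).
\end{itemize}
The space in Proposition~\ref{prop:beyond} is a quotient, and we have not found a counterexample among the types of SFPC. It remains open whether $TY=CY$ at function types such as $Y=\W^{\RR}$.

\end{document}
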